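\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\B}{$\hfill\Box$}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ee}{\varepsilon}
\newcommand{\vv}{\varphi}
\newcommand{\iy}{\infty}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\re}{\mathop{\mathrm{Re}}}
\newcommand{\im}{\mathop{\mathrm{Im}}}
\newcommand{\diag}{\mathop{\mathrm{diag}}}

\begin{document}

\begin{center}
{\large\bf CHARACTERIZATION OF THE SPECTRAL DATA FOR THE
STURM-LIOUVILLE OPERATOR ON AN ARBITRARY TREE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} The Sturm-Liouville operator with a real square integrable potential is considered
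on a compact tree with arbitrary edge lengths. Necessary and sufficient conditions are found
for a sequence to consist of its eigenvalues and the boundary values of its normalized
eigenfunctions. The conditions are asymptotic formulas and one explicit identity for each pair of
boundary vertices. The proof is constructive.

\bigskip

{\bf 1. Introduction.}\\

{\it 1.1.}
This paper deals with the existence question in the inverse spectral problem on a metric tree:
which data come from a Sturm-Liouville operator?

On an interval the answer is classical (see [1-3]). For trees, uniqueness theorems and
reconstruction procedures were given by Belishev [4], Brown and Weikard [5], Yurko [6], and Avdonin
and Kurasov [7]. Stability has been studied recently in [8-10]. Much less is known about existence.
Pivovarchik [11] considered star-shaped graphs, but his data include the spectra of the separate edges.
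The closest result is due to Bondarenko [12], who characterized the spectral data for the star with
edges of equal length. Besides asymptotics, her theorem requires that a certain system of vector
functions be complete and that the solution of the main equation be diagonal. The last condition can
be checked only by solving the inverse problem. The matrix theory of [13] applies to graphs with
rationally dependent edge lengths. However, it describes the data of all Hermitian matrix potentials
and does not single out those which correspond to operators on the graph.
To our knowledge, necessary and sufficient conditions for general trees have remained unknown.

We obtain such conditions for every finite tree, with no restrictions on the lengths or on the
multiplicities of the eigenvalues. They contain no completeness, rank or solvability assumption.
Robin and Dirichlet boundary conditions are both treated. Our data are taken at all boundary
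vertices, as in [4,\,5]. The smaller data sets of [6] and graphs with cycles are not considered.

We build on the approach of Bondarenko [14] to the matrix operator on an interval. There,
eigenvalues that cannot be separated are joined into groups, and the residues of the Weyl matrix are
compared with those of a model problem only through sums over the groups. Then a linear main
equation is shown to be solvable, because the residues are nonnegative and annihilate no nonzero
entire function of a certain growth. (Related conditions occur in [15].) For incommensurable lengths
the groups do not shrink to points, so we use several moments of each group. The property of entire
functions, which is a hypothesis in [14], is deduced here from the finite speed of wave propagation.
The use of finite speed on trees comes from the boundary control method [4], and the removal of
boundary edges comes from [6,\,7]. Our main task is to carry out this removal for data that are not
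known to belong to an operator, and to derive the matching conditions.

\medskip

{\it 1.2.}
Let $T$ be a finite tree with boundary vertices $b_1,\ldots,b_m$, $m\ge 2$, whose internal vertices
have degree at least three. Each edge $e$ is identified with a segment $[0,l_e]$. We write $|T|$ for
the total length, $d(\cdot,\cdot)$ for the distance on $T$, and $d_{ij}:=d(b_i,b_j)$. The edge
containing $b_j$ is $e_j=[0,l_j]$, and on it $x=0$ corresponds to $b_j$.

The boundary value problem $L=L(q,h)$ consists of the equation
$$
   -y''+q(x)y=\la y                                                        \eqno(1)
$$
on the edges, the continuity of $y$ on $T$, and the conditions
$$
   U_v(y):=\sum_{e\ni v}\partial_e y(v)-h_v y(v)=0                         \eqno(2)
$$
at all vertices $v$. Here $\partial_e y(v)$ is the derivative in the direction from $v$ into $e$.
The potential $q\in L_2(T)$ and the numbers $h_v$ are real. For $h_v=0$ we get the Kirchhoff and
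Neumann conditions. We abbreviate $h_j:=h_{b_j}$ and $y'(b_j):=\partial_{e_j}y(b_j)$.

Let $\la_1\le\la_2\le\ldots$ be the eigenvalues of $L$, repeated according to multiplicity, let
$\{y_n\}$ be a corresponding real orthonormal basis of eigenfunctions, and put
$$
   \rho_n:=\sqrt{\la_n},\qquad \be_n=[\be_{nj}]_{j=\overline{1,m}}:=[y_n(b_j)]_{j=\overline{1,m}},
   \qquad \al_n:=\be_n\be_n^t,
$$
where $t$ means transposition. For any choice of the basis, we call $\{\la_n,\be_n\}_{n\ge1}$
\textit{spectral data} of $L$. The \textit{Weyl solution} $\Phi_j(x,\la)$ is the continuous solution
of (1) with $U_{b_j}(\Phi_j)=-1$ and $U_v(\Phi_j)=0$ for $v\ne b_j$. The \textit{Weyl matrix} is
$M(\la):=[\Phi_j(b_i,\la)]_{i,j=\overline{1,m}}$.

Two lemmas precede the main theorem. Their proofs are deferred to Section~2.

\medskip

{\bf Lemma 1.} {\it The vectors $\be_n$ that correspond to one eigenvalue are linearly independent, and
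$$
   \rho_n=\frac{\pi n}{|T|}+O(1),\qquad \max_T|y_n|=O(1),\qquad n\to\iy,   \eqno(3)
$$
$$
   M(\la)=\sum_{n=1}^{\iy}\frac{\be_n\be_n^t}{\la_n-\la}.                  \eqno(4)
$$}

Let $\om$ be a collection of real numbers indexed by the edges and the internal vertices. The class
$A(\om)$ consists of the problems $L$ with
$$
   \frac12\int_e q\,dx+\sum_{j\colon b_j\in e}h_j=\om_e \ \mbox{ for all edges } e,\qquad
   h_v=\om_v \ \mbox{ for all internal } v.
$$
Fix any \textit{model problem} $\tilde L\in A(\om)$, for instance the one with $\tilde q=2\om_e/l_e$
on $e$ and $\tilde h_j=0$. Its characteristics are marked with a tilde. By (3), there exist $\de>0$
and points $a_\nu\in[\nu,\nu+1/2]$, $\nu\ge1$, at distance at least $\de$ from all $\tilde\rho_n$.
Define the groups
$$
   J_0:=\{n\colon\tilde\la_n<a_1^2\},\qquad
   J_\nu:=\{n\colon a_\nu^2<\tilde\la_n<a_{\nu+1}^2\},\quad \nu\ge1.
$$
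Again by (3), their sizes do not exceed some number $p$.

\medskip

{\bf Lemma 2.} {\it If $L\in A(\om)$, then
$$
   \rho_n=\tilde\rho_n+\frac{\kappa_n}{n},\qquad \{\kappa_n\}\in l_2,      \eqno(5)
$$
$$
   \sum_{n\in J_\nu}(\tilde\rho_n-\nu)^s(\al_n-\tilde\al_n)=\frac{\kappa_{\nu s}}{\nu},\qquad
   \{\|\kappa_{\nu s}\|\}_{\nu\ge1}\in l_2,\quad s=\overline{0,p-1}.       \eqno(6)
$$}

{\bf Inverse Problem 1.} Recover $q$ and all $h_v$ from the spectral data.

\medskip

With the data $\{\la_n,\be_n\}$ we associate the matrix function
$$
   W(t)=[W_{ij}(t)]:=\sum_{n=1}^{\iy}\be_n\be_n^t\,\frac{1-\cos\rho_n t}{\la_n},  \eqno(7)
$$
where the fraction means $t^2/2$ if $\la_n=0$. Since $\al_n\ge0$, relation (6) with $s=0$ implies that
the $\be_n$ are bounded. So under (5) and (6) the series converges absolutely and locally uniformly.

\medskip

{\bf Theorem 1.} {\it Real numbers $\la_1\le\la_2\le\ldots$ and vectors $\be_n\in\mathbb R^m$ are
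spectral data of a problem $L\in A(\om)$ on the tree $T$ if and only if the following two conditions hold.

1) They satisfy (5) and (6).

2) $W_{ij}(t)=0$ for $0\le t\le d_{ij}$ and all $i\ne j$.

The problem $L$ is unique and can be found by Algorithm~1 below.}

\medskip

Section~2 contains the necessity part. Section~3 is devoted to the reconstruction, and Section~4 to
the sufficiency part, which includes a characterization of Weyl matrices (Theorem~2). In Section~5 the
result is carried over to the Dirichlet conditions (Theorem~3).\\

{\bf 2. Necessity.}\\

{\it 2.1.}
Throughout, $\la=\rho^2=-k^2$. A \textit{half-plane} is a set $\{\re k>c\}$ with sufficiently large $c$.
Let $\cB$ be the class of functions of $k$ that are analytic and bounded in some half-plane. Let $\cH$
be the class of functions that belong to the Hardy space $H^2$ in some half-plane. By the
Paley-Wiener theorem, $\cH$ consists of the Laplace transforms of the functions $\phi$ with
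$e^{-ct}\phi\in L_2(0,\iy)$ for some $c$. The transform lies in $e^{-dk}\cH$ exactly when $\phi=0$ on
$(0,d)$. We have $k^{-1}\in\cH$ and $\cB\cH\subset\cH\subset\cB$, and the elements of $\cH$ tend to
zero as $\re k\to\iy$. Inclusions of matrices are understood entrywise.

We call a meromorphic function $f(\la)$ \textit{moderate} if $|f(\la)|\le Ce^{C|\la|}|\im\la|^{-N}$ for
some $C$ and some integer $N\ge0$. Moderate functions form a ring. It contains the entire functions of
order less than one, and the sums $\sum c_n/(\la_n-\la)$ with real $\la_n\to+\iy$ and
$\sum|c_n|/(1+|\la_n|)<\iy$.

Finally, $\cA(d)$ denotes the set of matrices $A$ with $A_{ij}\in e^{-kd_{ij}}\cB$ for all $i,j$.
The next lemma collects standard facts; for (i), compare [16].

\medskip

{\bf Lemma 3.} {\it (i) If $f\in e^{ak}\cH$ for some real $a$, and $f(k)=O(k^Ne^{-dk})$ as $k\to+\iy$,
then $f\in e^{-dk}\cH$.

(ii) If $f(\la)$ is entire and moderate, and $f(-k^2)\in\cB$, then $f$ is constant.

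(iii) If $d_{ij}$ are the distances between some points of $T$, then $\cA(d)$ is a ring. If
$A\in\cA(d)$ and $A^{-1}\in\cB$, then $A^{-1}\in\cA(d)$.}

\medskip

{\bf Proof.} (i) We may take $a=0$, $d>0$. Let $f$ be the transform of $\phi$. The function
$\int_0^d\phi(t)e^{k(d-t)}dt$ has exponential type, is bounded for $\re k\le0$, and grows at most
polynomially as $k\to+\iy$. By the Phragm\'en-Lindel\"of theorem it is a polynomial. It tends to zero as
$k\to-\iy$, so $\phi=0$ on $(0,d)$.

(ii) On the circle $|\la|=R$ we have $|\la^2-R^2|=2R|\im\la|$. The maximum principle for
$(\la^2-R^2)^Nf(\la)$ therefore shows that $f$ has finite order. The even function $f(-k^2)$ is bounded
outside a vertical strip, and hence inside it by the Phragm\'en-Lindel\"of theorem.

(iii) Use the triangle inequality and the Cayley-Hamilton theorem. \B

\medskip

We recall some asymptotics on a single edge $[0,l]$ (see [2, Sec.~1.1]). Put $[y]:=|y|+|y'/k|$. For
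$\re k\ge0$ and $|k|\ge1$, every solution of (1) satisfies
$$
   \begin{bmatrix}y(x)\\ y'(x)/k\end{bmatrix}=
   \begin{bmatrix}\cosh kx&\sinh kx\\ \sinh kx&\cosh kx\end{bmatrix}
   \begin{bmatrix}y(0)\\ y'(0)/k\end{bmatrix}
   +O\Bigl(\frac{e^{x\re k}}{|k|}\,[y](0)\Bigr),                           \eqno(8)
$$
uniformly for $q$ in bounded sets. In particular, $\max[y]\le C\|y\|_{L_2(0,l)}$ if $0\le\re k\le1$ and
$|k|$ is large. Let $\vv$ and $S$ be the solutions with $\vv(0)=1$, $\vv'(0)=h$, $S(0)=0$, $S'(0)=1$, and let
$$
   \Theta:=\begin{bmatrix}\vv(l,\la)&-kS(l,\la)\\ -\vv'(l,\la)/k&S'(l,\la)\end{bmatrix},\qquad
   \sigma:=\frac12\int_0^l q\,dx.
$$
Then $\det\Theta=1$ and
$$
   \Theta\in\begin{bmatrix}\cosh kl&-\sinh kl\\ -\sinh kl&\cosh kl\end{bmatrix}
   +\frac1k\begin{bmatrix}(h+\sigma)\sinh kl&-\sigma\cosh kl\\ -(h+\sigma)\cosh kl&\sigma\sinh kl\end{bmatrix}
   +\frac{e^{kl}}{k}\,\cH.                                                 \eqno(9)
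$$
For the edge $e_j$ and $h=h_j$ we write $\vv_j$, $S_j$, $\Theta_j$.

\medskip

{\bf Proof of Lemma 1.} An eigenfunction that vanishes at all $b_j$ has zero Cauchy data there.
Moving inwards from edge to edge, we see that it vanishes on $T$. This gives the linear independence.

The functions that vanish at all vertices have finite codimension in the form domain of $L$. By the
minimax principle, the counting function of $L$ differs by $O(1)$ from the sum of the counting
functions of the Dirichlet problems on the edges. This gives the first relation in (3), and (8) gives
the second. By Green's formula, $\int_T\Phi_jy_n\,dx=\be_{nj}/(\la_n-\la)$. In view of (3), the
eigenfunction expansion of $\Phi_j$ converges uniformly, and (4) follows. \B

\medskip

Since $\la_n+k^2=(k+i\rho_n)(k-i\rho_n)$, relation (3) and the Cauchy-Schwarz inequality also give, in a
half-plane,
$$
   \sum_n|\la_n+k^2|^{-1}=O(1/\re k).                                      \eqno(10)
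$$

{\bf Lemma 4.} {\it Uniformly in $x\in T$,
$$
   k\Phi_j(x,\la),\ \Phi_j'(x,\la)\in e^{-kd(x,b_j)}\cB.                   \eqno(11)
$$
As $\re k\to\iy$, each function $ke^{kd_{ij}}M_{ij}$ has a positive limit. Moreover,
$$
   kM_{jj}\in1-\frac{h_j}{k}+\frac1k\,\cH+e^{-2kl_j}\cB.                   \eqno(12)
$$
There is an entire function $\Delta(\la)\not\equiv0$ of order at most $1/2$ such that
$\Delta\in ke^{k|T|}\cB$ and every eigenvalue is a zero of $\Delta$ of at least the same multiplicity.}

\medskip

{\bf Proof.} 1) Direct the edges away from $b_j$, put $y=\Phi_j$, and let $\re k\to\iy$. We claim that
on an edge $[0,l]$ with terminal vertex $v$
$$
   y'(0)=-k(1+o(1))\,y(0),\qquad y(l)=\Bigl(\frac{2}{\deg v}+o(1)\Bigr)e^{-kl}y(0).
$$
If this is known for the edges leaving $v$ (there are none when $\deg v=1$), then (2) gives
$y'(l)=-k(\deg v-1+o(1))y(l)$. Applying (8) from the end $x=l$, we obtain the claim for $[0,l]$, together
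with the bound $[y](x)\le Ce^{-x\re k}|y(0)|$. The condition at $b_j$ gives $ky(b_j)=1+o(1)$. This proves
(11) and the existence of the limits.

2) On $e_j$ we have $\Phi_j=\vv_jM_{jj}-S_j$. Hence (11) yields
$kM_{jj}\in kS_j(l_j)/\vv_j(l_j)+e^{-2kl_j}\cB$, and (12) follows from (9).

3) Regard the continuity conditions and (2) as a linear system for the Cauchy data at $x=0$ on all
edges, and let $\Delta$ be its determinant. The multiplicity of a zero of $\Delta$ is at least the
dimension of the kernel. Now take the values at the two ends of each edge as new unknowns. This
divides the determinant by $\prod_eS(l_e,\la)$. By (8), the rows coming from (2) then lie in $k\cB$,
while the other rows are constant. Since $S(l_e,\la)\in k^{-1}e^{kl_e}\cB$ and a tree has one vertex
more than it has edges, $\Delta\in ke^{k|T|}\cB$. \B

\medskip

{\it 2.2.} Let $L\in A(\om)$. Put $\hat q=q-\tilde q$, $\hat h_j=h_j-\tilde h_j$, and
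$$
   \varkappa(k):=\frac1{|k|}+\sum_e\Bigl(\Bigl|\int_0^{l_e}\hat q\,e^{-2kx}dx\Bigr|
   +\Bigl|\int_0^{l_e}\hat q\,e^{-2k(l_e-x)}dx\Bigr|\Bigr).
$$
By Plancherel's theorem, the $L_2$-norms of $\varkappa$ on the lines $\re k=c$, $c\ge1$, are bounded. By
the Plancherel-P\'olya inequality, for fixed $c,R>0$ the maxima of $\varkappa$ over the sets
$\{\re k\ge0,\ |k\pm icn|\le R\}$, $n$ large, form a sequence in $l_2$.

\medskip

{\bf Lemma 5.} {\it Let $\re k\ge0$, $|k|\ge1$. Suppose that each of $y$, $z$ solves (1) on the edges
with some potential $\tilde q+\tau\hat q$, $0\le\tau\le1$, and that $[y],[z]\le C$ on $T$. Then
$$
   \int_T\hat q\,yz\,dx+\sum_j\hat h_jy(b_j)z(b_j)
   =\sum_j\hat h_j\frac{y'(b_j)z'(b_j)}{k^2}+O(\varkappa(k)).              \eqno(13)
$$}

{\bf Proof.} On an edge $e=[0,l]$ put $y_\pm=(y\mp y'/k)/2$. Then $y_\pm'\pm ky_\pm$ is $O(1/k)$ in
$L_1(0,l)$, so
$$
   y_+(x)=y_+(0)e^{-kx}+O(1/k),\qquad y_-(x)=y_-(l)e^{-k(l-x)}+O(1/k).
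$$
The same holds for $z$. Thus $\int_e\hat q\,y_\pm z_\pm\,dx=O(\varkappa)$, and the function
$$
   \Xi:=y_+z_-+y_-z_+=\tfrac12\,(yz-y'z'/k^2)
$$
is constant on $e$ up to $O(1/k)$. Since $\int_e\hat q\,dx=-2\sum_{b_j\in e}\hat h_j$, we get
$\int_e\hat q\,yz\,dx=-2\sum_{b_j\in e}\hat h_j\Xi(b_j)+O(\varkappa)$. Summation over the edges gives (13). \B

\medskip

{\bf Proof of Lemma 2.} 1) Join $\tilde L$ and $L$ by the problems with the coefficients
$\tilde q+\tau\hat q$, $\tilde h_j+\tau\hat h_j$. Relations (3) are uniform in $\tau\in[0,1]$. By analytic
perturbation theory [17, Ch.~VII], $\la_n(\tau)$ is continuous and piecewise analytic. Its derivative is
the left-hand side of (13), where $y=z$ is a real normalized eigenfunction. Here $y'(b_j)=O(1)$, so the
derivative is $O(\varkappa(i\rho_n(\tau)))$. Therefore $\{\la_n-\tilde\la_n\}\in l_2$, which is (5).

2) Green's formula gives
$$
   M_{ij}-\tilde M_{ij}=-\int_T\hat q\,\Phi_i\tilde\Phi_j\,dx-\sum_s\hat h_s\Phi_i(b_s)\tilde\Phi_j(b_s).
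                                                                           \eqno(14)
$$
Let $\Gamma_\nu$ be the boundary of the rectangle $a_\nu\le\re\rho\le a_{\nu+1}$, $|\im\rho|\le1$. On it we
take $k=\pm i\rho$ with $\re k\ge0$. For large $\nu$, relations (3) and (5) imply
$\|\Phi_i\|^2=\sum_n\be_{ni}^2|\la_n-\la|^{-2}=O(\nu^{-2})$ on $\Gamma_\nu$, and the same holds for
$\tilde\Phi_j$. Hence Lemma~5 applies to $y=k\Phi_i$, $z=k\tilde\Phi_j$ on $\Gamma_\nu$. By (11) it also
applies in a half-plane. In both cases $\Phi_i'(b_s)=-\de_{is}+O(1/k)$, and therefore
$$
   k^2(M-\tilde M)=-\diag\{\hat h_j\}+O(\varkappa(k)).
$$
In particular,
$$
   k^2(M-\tilde M)\in-\diag\{\hat h_j\}+\cH.                               \eqno(15)
$$
For large $\nu$, the residue theorem yields
$$
   \mu_{\nu s}:=\sum_{n\in J_\nu}\bigl((\rho_n-\nu)^s\al_n-(\tilde\rho_n-\nu)^s\tilde\al_n\bigr)
   =-\frac1{\pi i}\int_{\Gamma_\nu}(\rho-\nu)^s(M-\tilde M)\,\rho\,d\rho.  \eqno(16)
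$$
The term containing $\diag\{\hat h_j\}$ is analytic inside $\Gamma_\nu$ and contributes nothing. Thus
$\{\nu\|\mu_{\nu s}\|\}\in l_2$. By (5) we may replace $\rho_n$ with $\tilde\rho_n$, and we obtain (6). \B

\medskip

{\it 2.3.} {\bf Proof of Theorem 1 (necessity).} Condition~1 is Lemma~2. By (4) and (7), the Laplace
transform of $W$ is $M/k$. By (11), $M_{ij}/k\in e^{-kd_{ij}}\cH$. This is condition~2. \B

\medskip

The limits in Lemma~4 are nonzero, so $[0,d_{ij}]$ is the largest segment $[0,t]$ on which $W_{ij}=0$.
The distances $d_{ij}$ determine $T$. Hence the tree need not be known in advance.

The following examples illustrate the role of condition~2.

\medskip

{\bf Example 1.} Take spectral data of any problem and replace $\be_1$ with $2\be_1$. Condition~1 is
preserved, and so are the signs and the ranges of the residues. But $y_1$ has no zeros, so each $W_{ij}$
changes by a nonzero analytic function. The new data belong to no problem on $T$.

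\medskip

{\bf Example 2.} The functions $(1-\cos\rho t)/\la$ with distinct $\la$ are linearly independent on every
interval. So, by Theorem~1, a change of finitely many pairs $(\la_n,\be_n)$ gives spectral data on $T$
again if and only if it preserves the off-diagonal entries of $\sum_{\la_n=\mu}\al_n$ for every $\mu$.
Suppose that only one vector $\be_n$ is varied. If it has at least three nonzero components, it is fixed
up to sign. If it has exactly two, they can be multiplied by $c$ and $1/c$ for any real $c\ne0$. We get
an isospectral family, which on an interval is the one described in [3].\\

{\bf 3. Solution of Inverse Problem 1.}\\

{\it 3.1.}
We carry out the reconstruction for a class of matrix functions that is formally wider than the class
of Weyl matrices. In this way the same lemmas will serve in Section~4.

Let $M$ be a meromorphic matrix function with simple poles. A moderate entire function
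$\Delta\not\equiv0$ is a \textit{denominator} of $M$ if it vanishes at each pole with multiplicity at least
the rank of the residue. It is \textit{exact} if these multiplicities equal the ranks and there are no
other zeros. For a denominator $\Delta$, the function $\Delta\det(A+BM)$ is entire whenever the matrices
$A$, $B$ are entire. Conversely, suppose that the residues are semidefinite and that
$\Delta\det(I-\Pi+\Pi M)$ is entire for all coordinate projections $\Pi$. These determinants are the
principal minors of $M$, so $\Delta$ has the required zeros.

We call an $m\times m$ matrix function $M$ \textit{admissible} for $A(\om)$ if

(a) $M$ has the form (4) with real $\la_n\to+\iy$, $\be_n\in\mathbb R^m$ and $\sum|\be_n|^2/(1+|\la_n|)<\iy$;

(b) $k^2(M-\tilde M)\in D+\cH$ for a constant real diagonal matrix $D$;

(c) $kM\in\cA(d)$;

(d) $M$ has a denominator $\Delta\in ke^{k|T|}\cB$.

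By Lemmas~1 and~4 and by (15), the Weyl matrix of any $L\in A(\om)$ is admissible. Relation (15) also
shows that (b) does not depend on the choice of $\tilde L\in A(\om)$.

In the rest of this section $M$ is admissible. Replace $\tilde h_j$ with $\tilde h_j-D_{jj}$, and add
constants to $\tilde q$ on the boundary edges so as to stay in $A(\om)$. Then $D=0$, and
\textit{we always choose the model in this way}. From (b), (c) and Lemma~3(i) we get
$$
   k^2(M_{ij}-\tilde M_{ij})\in e^{-kd_{ij}}\cH.                           \eqno(17)
$$
Together with Lemma~4, this shows that $M_{ij}\not\equiv0$.

Define $W$ by (7). By (b), relation (12) holds for $M$, with $\tilde h_j$ in place of $h_j$. Hence
$$
   kM_{jj}\in1+\int_0^{2l_j}F_j(t)e^{-kt}dt+e^{-2kl_j}\cB                  \eqno(18)
$$
for some $F_j\in W_2^1(0,2l_j)$ with $F_j(0)=-\tilde h_j$. Inverting the Laplace transform, we find
$W_{jj}(t)=t+\int_0^t(t-s)F_j(s)\,ds$ on $[0,2l_j]$. Thus $F_j=W_{jj}''$ is real. Put
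$F_j(x,t):=\frac12(F_j(x+t)+F_j(|x-t|))$. As the \textit{main equation} on $e_j$ we take the
Gelfand-Levitan equation (see [1,\,2])
$$
   K_j(x,t)+F_j(x,t)+\int_0^xK_j(x,s)F_j(s,t)\,ds=0,\qquad 0\le t\le x\le l_j.  \eqno(19)
$$

{\bf Lemma 6.} {\it Equation (19) has a unique solution for each $x$. The formulas
$$
   q_j(x)=2\frac{d}{dx}K_j(x,x),\qquad h_j=K_j(0,0)=\tilde h_j             \eqno(20)
$$
define a real $q_j\in L_2(0,l_j)$. Let $\vv_j$ correspond to $q_j$, $h_j$. Then the operator
$$
   P_j\colon L_2(0,l_j)\to l_2,\qquad (P_jf)_n=\be_{nj}\int_0^{l_j}f(x)\vv_j(x,\la_n)\,dx,
$$
is isometric. For $m\ge3$ the ranges of the $P_j$ are mutually orthogonal. If $M$ is the Weyl matrix of a
problem $L$, then (20) gives the coefficients of $L$.}

\medskip

{\bf Proof.} 1) Put $(C_jf)_n=\be_{nj}\int_0^{l_j}f(x)\cos\rho_nx\,dx$, and let $\cF_j$ be the integral
operator on $L_2(0,l_j)$ with the kernel $F_j(x,t)$. Take real $f\in C_0^\iy(0,l_i)$ and
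$g\in C_0^\iy(0,l_j)$, and let $4\theta$ be the convolution of their even extensions. Then
$(C_if,C_jg)=\int\theta''W_{ij}\,dt$, and $\theta$ is supported in $|t|<l_i+l_j$. The function $W$ is even,
and $W_{jj}''=2\de(t)+F_j(|t|)$ on $(-2l_j,2l_j)$ in the sense of distributions. If $i\ne j$ and $m\ge3$,
then $l_i+l_j\le d_{ij}$, so $W_{ij}=0$ on the support of $\theta$ by (c). It follows that the $C_j$ are
bounded and
$$
   C_j^*C_j=I+\cF_j,\qquad C_i^*C_j=0\quad(i\ne j,\ m\ge3).                \eqno(21)
$$

2) Let $C_jf=0$. The entire function $\ga(\la)=\int_0^{l_j}f(x)\cos\rho x\,dx$ satisfies
$\ga(\la_n)\be_{nj}=0$ for all $n$. Choose $i\ne j$. Then $\ga M_{ij}$ is entire and moderate. It lies in
$k^{-1}\cB$, because $\ga\in e^{kl_j}\cB$ and $d_{ij}\ge l_j$. By Lemma~3(ii), $\ga M_{ij}\equiv0$. Hence
$\ga\equiv0$ and $f=0$. Thus $I+\cF_j$ is positive, and so are its compressions to $L_2(0,x)$. The Fredholm
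alternative now gives the unique solvability of (19).

3) This step is classical, and we omit the index $j$ in it. If $F$ is an even polynomial, differentiation
of (19) gives $K_{xx}-K_{tt}=qK$ and $K_t(x,0)=0$. Hence
$$
   \vv(x,\la)=\cos\rho x+\int_0^xK(x,t)\cos\rho t\,dt.                     \eqno(22)
$$
Also, $K_x(x,\cdot)$ solves (19) with the free term $F_x(x,\cdot)+K(x,x)F(x,\cdot)$, and
$$
   \frac{d}{dx}K(x,x)=-F'(2x)-K(x,x)F(x,x)-\int_0^x\bigl(K_x(x,s)F(s,x)+K(x,s)F_t(s,x)\bigr)ds.
$$
In general, approximate $F$ in $W_2^1(0,2l)$ by real even polynomials. The operators $I+\cF$ are eventually
uniformly positive. The kernels $K$ converge uniformly, and $K_x(x,\cdot)$ converge in $L_2(0,x)$ uniformly
in $x$. By the last formula the potentials converge in $L_2$. So $q\in L_2(0,l)$, and (22) holds in the limit.

4) Let $\cK_j$ be the Volterra operator with the kernel $K_j$. Equation (19) says that the kernel of
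$(I+\cK_j)(I+\cF_j)-I$ vanishes for $t<x$. This is equivalent to
$$
   (I+\cK_j)(I+\cF_j)(I+\cK_j^*)=I,                                        \eqno(23)
$$
since a symmetric kernel that vanishes for $t<x$ is zero. By (22), $P_j=C_j(I+\cK_j^*)$. The assertions
about $P_j$ now follow from (21) and (23).

If $M$ is the Weyl matrix of $L$, then on $e_j$ the eigenfunction $y_n$ equals $\be_{nj}$ times the
solution $\vv$ of $L$. By Parseval's identity, the transformation operator of $L$ satisfies (23). Hence its
kernel is the solution of (19). \B

\medskip

{\bf Lemma 7.} {\it Let $M^0$ be the Weyl matrix of the problem on the single edge $e_j$ with the
potential $q_j$, the coefficient $h_j$ at the first vertex $x=0$, and any real coefficient at $x=l_j$.
Put $\Psi_j=\vv_jM_{jj}-S_j$. Then, uniformly in $x\in[0,l_j]$,
$$
   k(M_{jj}-M^0_{11})\in e^{-2kl_j}\cB,\qquad k\Psi_j(x),\ \Psi_j'(x)\in e^{-kx}\cB.  \eqno(24)
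$$
For $\xi\in\mathbb C^m$ and nonreal $\la$,
$$
   z_j:=\vv_j\,(M\xi)_j-S_j\,\xi_j=P_j^*w,\qquad
   w:=\Bigl\{\frac{\be_n^t\xi}{\la_n-\la}\Bigr\}_{n\ge1}.                  \eqno(25)
$$}

{\bf Proof.} By the end of the previous proof, (23) also holds with the operator $\cF^0$ constructed from
$M^0_{11}$. Hence $\cF^0=\cF_j$. Comparing the kernels at $t=x$, we get $F^0=F_j$ on $[0,2l_j]$. So (18) gives
the first inclusion in (24). The others follow from (11), because
$\Psi_j=\Phi_1^0+\vv_j(M_{jj}-M_{11}^0)$.

For $f\in L_2(0,l_j)$ consider the moderate function $\int_0^{l_j}fz_j\,dx-\sum_n(P_jf)_nw_n$ of $\la$. Its
residues cancel, so it is entire. By (c) and (24), the integral lies in $k^{-1}\cB$. In a half-plane we have
$|\la_n+k^2|\ge c\,(1+|\la_n|)^{1/2}\re k$ with $c>0$, so $\|w\|=O(1/\re k)$. By Lemma~3(ii) the function
vanishes identically. This proves (25). \B

\medskip

{\it 3.2.}
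Let $m\ge3$. There is an internal vertex $v$ at which at least $r:=\deg v-1\ge2$ boundary edges meet. Let
$e_1,\ldots,e_r$ be such edges. Removing them, we get a tree $T^\circ$ with the boundary vertices
$v,b_{r+1},\ldots,b_m$, which we number $1,r+1,\ldots,m$.

Put $t_j=l_j$ for $j\le r$ and $t_j=0$ for $j>r$. Let $d^\bullet_{ij}=d_{ij}-t_i-t_j$ for $i\ne j$, and
$d^\bullet_{jj}=0$. These are the distances after $b_1,\ldots,b_r$ have been moved to $v$. Let $\Theta$ now be
the $2m\times2m$ matrix that acts on the coordinates $j$, $m+j$ as $\Theta_j$ for $j\le r$, and as the identity
for $j>r$. Here $\Theta_j$ is constructed from (20). Define
$$
   \begin{bmatrix}Y\\ Z\end{bmatrix}:=\Theta\begin{bmatrix}kM\\ I\end{bmatrix},\qquad
   M^\bullet:=k^{-1}YZ^{-1}.                                               \eqno(26)
$$
The invertibility of $Z$ is proved below. Both $Y/k$ and $Z$ have the form $A+BM$ with $A$, $B$ entire in
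$\la$. Let $M^\circ$ be the matrix $M^\bullet$ without the rows and columns $2,\ldots,r$. Let $E$ be the
$m\times(m-r+1)$ matrix that repeats the first coordinate of a vector $r$ times and keeps the others.

Suppose for a moment that $M$ is the Weyl matrix of $L$. Let $M_*$ be the Weyl matrix of the restriction of
$L$ to $T^\circ$, with $h_v$ as the boundary coefficient at $v$. For $y=\sum\xi_j\Phi_j$ and $j\le r$ we have
$(Y\xi)_j=ky(v)$ and $(Z\xi)_j=\partial_{e_j}y(v)$. So (2) gives $Y=kEM_*E^tZ$. The left-hand side of the first
formula in (26) has rank $m$, and hence $Z$ is invertible for nonreal $\la$. Thus, \textit{for a Weyl matrix},
$$
   M^\circ=M_*,\qquad M^\bullet=EM^\circ E^t.                              \eqno(27)
$$
In particular, (27) holds for the model.

We return to an arbitrary admissible $M$. Put $\ee_j=\frac12\int_{e_j}(q_j-\tilde q)\,dx$ for $j\le r$,
$\ee_j=0$ for $j>r$, and $\Omega=\diag\{\ee_j\}$.

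\medskip

{\bf Lemma 8.} {\it The matrix $M^\bullet$ is well defined, has property (a), and satisfies
$kM^\bullet\in\cA(d^\bullet)$ and
$$
   k^2(M^\bullet-\tilde M^\bullet)\in-\Omega+k^2\tilde M^\bullet\Omega\tilde M^\bullet+\cH.  \eqno(28)
$$
For any $\Delta$ as in (d), the function $\Delta^\bullet:=\Delta\det Z$ is a denominator of $M^\bullet$ and of
$M^\circ$, and it lies in $ke^{k|T^\circ|}\cB$. The matrix $M^\circ$ is admissible on $T^\circ$ for the class of
the problem $\check L$, obtained by restricting $\tilde L$ to $T^\circ$ and replacing $\tilde h_v$ with
$\tilde h_v-\sum_j\ee_j$.}

\medskip

{\bf Proof.} 1) Put $\Lambda=\diag\{e^{kt_j}\}$. Using (c) and (9) off the diagonal and (24) on it, we get
$$
   Y\Lambda,\ Z\Lambda\in\cA(d^\bullet).                                   \eqno(29)
$$
The matrix $\tilde Z^{-1}$ is the lower block of
$\tilde\Theta^{-1}\left[\begin{smallmatrix}k\tilde M^\bullet\\ I\end{smallmatrix}\right]$, and
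$k\tilde M^\bullet\in\cB$ by (27) and (11). Hence $\Lambda^{-1}\tilde Z^{-1}\in\cB$.

Let $a=\max t_j$. Since $h_j=\tilde h_j$, formula (9) gives
$$
   \Theta\in\begin{bmatrix}I&-\Omega/k\\ -\Omega/k&I\end{bmatrix}\tilde\Theta+k^{-1}e^{ak}\cH.
$$
Also $kM\in k\tilde M+k^{-1}\cH$. Consequently the matrix
$$
   R:=\begin{bmatrix}Y\\ Z\end{bmatrix}\tilde Z^{-1}-
   \begin{bmatrix}k\tilde M^\bullet-\Omega/k\\ I-\Omega\tilde M^\bullet\end{bmatrix}
$$
lies in $k^{-1}e^{2ak}\cH$. On the other hand, $R\in\cB$ by (29) and the bound for
$\Lambda^{-1}\tilde Z^{-1}$. Lemma~3(i) yields $R\in k^{-1}\cH$.

In particular, $Z\tilde Z^{-1}=I+O(1/k)$, so $Z$ is invertible in a half-plane. Multiplying $Y\tilde Z^{-1}$
by $(Z\tilde Z^{-1})^{-1}\in I+\Omega\tilde M^\bullet+k^{-1}\cH$, we obtain (28). Furthermore,
$(Z\Lambda)^{-1}=\Lambda^{-1}\tilde Z^{-1}(Z\tilde Z^{-1})^{-1}\in\cB$. By (29) and Lemma~3(iii),
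$kM^\bullet=Y\Lambda(Z\Lambda)^{-1}\in\cA(d^\bullet)$.

2) The matrix $M^\bullet$ is meromorphic in $\la$ and real for real $\la$. It is symmetric, because
$\det\Theta_j=1$ implies $Z^tY-Y^tZ=k(M-M^t)=0$. Let $\im\la>0$, $\det Z\ne0$, and $\eta=Z\xi$. For $j\le r$
the solution $z_j$ from (25) satisfies
$$
   z_j(0)=(M\xi)_j,\quad z_j'(0)-h_jz_j(0)=-\xi_j,\quad
   z_j(l_j)=(M^\bullet\eta)_j,\quad z_j'(l_j)=-\eta_j.
$$
Green's formula, (4) and (25) give
$$
   \im\eta^*M^\bullet\eta=\im\xi^*M\xi-\im\la\sum_{j\le r}\|z_j\|^2
   =\im\la\,\Bigl(\|w\|^2-\sum_{j\le r}\|P_j^*w\|^2\Bigr).
$$
By Lemma~6 and Bessel's inequality this is nonnegative. So $M^\bullet$ is a Herglotz function. It is regular
for large negative $\la$ and tends to zero as $\la\to-\iy$. Its integral representation therefore takes the
form (a).

3) For every coordinate projection $\Pi$, including $\Pi=0$, the function
$$
   \Delta^\bullet\det(I-\Pi+\Pi M^\bullet)=\Delta\det\bigl((I-\Pi)Z+\Pi Y/k\bigr)
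$$
is entire. Since $\Delta^\bullet$ is moderate, it is a denominator of $M^\bullet$, and hence of its submatrix
$M^\circ$. By (29), $\det Z\in e^{-k(l_1+\ldots+l_r)}\cB$, which gives the estimate for $\Delta^\bullet$.

4) It remains to check (b) for $M^\circ$. We have $E^t\Omega E=\diag\{\sum_j\ee_j,0,\ldots,0\}$. Formula (14)
is valid for any two problems with the same internal coefficients $h_v$. It gives
$\check M-\tilde M^\circ=\check ME^t\Omega E\tilde M^\circ$, and hence
$$
   k^2(\check M-\tilde M^\circ)\in k^2\tilde M^\circ E^t\Omega E\tilde M^\circ+k^{-1}\cB.
$$
Together with (28) this yields $k^2(M^\circ-\check M)\in-\diag\{\ee_1,0,\ldots,0\}+\cH$. \B

\medskip

Lemma~6 and relation (27) justify the following procedure. In particular, they prove the uniqueness
asserted in Theorem~1.

\medskip

{\bf Algorithm 1.} {\it Form $M$ from the spectral data by (4).

(1) If the tree is a single edge, solve (19) for $j=1,2$, find $q$, $h_1$, $h_2$ from (20), and stop.

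(2) Otherwise choose $v$ and $e_1,\ldots,e_r$. For $j\le r$, solve (19) with $F_j=W_{jj}''$, and find $q_j$
and $h_j$ from (20).

(3) Compute $M^\circ$ by (26), and return to step (1) with $T^\circ$ and $M^\circ$.}\\

{\bf 4. Sufficiency.}\\

{\it 4.1.}
For an admissible matrix we have not yet shown that the first $r$ columns of $M^\bullet$ coincide. This
property is the continuity condition at $v$. To prove it we need a resolvent form of the boundary
controllability of a tree (cf.\ [4,\,7]).

\medskip

{\bf Lemma 9.} {\it Let $L$ be a problem on a tree $T$, let $v$ be a boundary vertex, and let
$u\in L_2(T)$. Suppose that $y=(L-\la)^{-1}u$ satisfies $ky(b)\in e^{-kd(b,v)}\cB$ at all boundary vertices
$b\ne v$. Then $u=0$.}

\medskip

{\bf Proof.} Direct the edges towards $v$. Consider an edge $[0,l]$ whose initial point is at distance $d$
from $v$, and suppose that
$$
   ky(0),\ y'(0)\in e^{-kd}\cB.                                            \eqno(30)
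$$
This is true for the edges that start at boundary vertices. Let $\chi$ be the solution of (1) with
$\chi(l)=0$, $\chi'(l)=1$. Then
$$
   \int_0^lu\chi\,dx=y(l)+y'(0)\chi(0)-y(0)\chi'(0).
$$
Since $d\ge l$, the last two terms lie in $k^{-1}\cB$. The eigenfunction expansion, (3) and (10) show that
$y(l)=O(1/\re k)$. By Lemma~3(ii), the integral vanishes for all $\la$. Thus $u$ is orthogonal to the
Dirichlet eigenfunctions of the edge, and $u=0$ on it.

Now $y$ solves (1) on this edge, and (8) gives $ky(l),y'(l)\in e^{-k(d-l)}\cB$. Once this is known for all
edges entering an internal vertex, the matching conditions give (30) for the edge that leaves it. By
induction, $u=0$ on $T$. \B

\medskip

{\bf Theorem 2.} {\it A matrix function is the Weyl matrix of a problem $L\in A(\om)$ if and only if it is
admissible for $A(\om)$. In this case every denominator $\Delta\in ke^{k|T|}\cB$ is exact.}

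\medskip

{\bf Proof.} We already know that Weyl matrices are admissible. Let $M$ be admissible, and let $\Delta$ be
as in (d). We use induction on the number of edges.

1) Let $T=[0,l]$. Take $q_1$ and $h_1$ from Lemma~6, and choose the coefficient $H$ at $x=l$ so that the
resulting problem lies in $A(\om)$. Let $M^0$ be its Weyl matrix, and let
$\Delta^0=\vv_1'(l,\la)+H\vv_1(l,\la)$. Then $M^0_{12}=1/\Delta^0$. The zeros of $\Delta^0$ are simple, and they
are precisely the poles of $M^0_{11}$.

By (b) and (15), the $(1,1)$ and $(1,2)$ entries of $k^2(M-M^0)$ lie in $\cH$. From (24), (c) and
Lemma~3(i) we get
$$
   k^2(M_{11}-M^0_{11})\in e^{-2kl}\cH,\qquad k^2(M_{12}-M_{12}^0)\in e^{-kl}\cH.
$$
We apply Lemma~3(ii) three times. First, the entire function $\Delta\Delta^0(M_{11}-M^0_{11})$ lies in $\cH$,
so $M_{11}=M^0_{11}$. Next, $\Delta/\Delta^0=\Delta M_{12}^0$ is now entire and lies in $\cB$, so it is a nonzero
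constant. Hence $\Delta$ is exact and all residues of $M$ have rank one. Finally, $\Delta(M_{12}-M^0_{12})$ is
entire and lies in $\cH$, so $M_{12}=M_{12}^0$. A symmetric matrix of rank one with a nonzero $(1,1)$ entry is
determined by its first row. Thus $M$ and $M^0$ have the same residues, and $M=M^0$ by (a).

2) Let $m\ge3$. By Lemma~8 and the induction hypothesis, $M^\circ$ is the Weyl matrix of a problem $L^\circ$ in
the class of $\check L$, and $\Delta^\bullet$ is an exact denominator of $M^\circ$. But $\Delta^\bullet$ is also a
denominator of the larger matrix $M^\bullet$. Hence the residues of $M^\bullet$ and $M^\circ$ have equal ranks at
every point.

Write $M^\bullet=\sum_n\ga_n\ga_n^t/(\la^\circ_n-\la)$, where the real vectors $\ga_n$ belonging to one pole are
linearly independent. By the equality of the ranks, they remain independent after the coordinates
$2,\ldots,r$ are deleted. Two factorizations $GG^t$ of one matrix, with $G$ of full column rank, differ by an
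orthogonal factor. So, by Lemma~1, the shortened vectors $\ga_n$ are the boundary values of an orthonormal
basis $\{y_n^\circ\}$ of eigenfunctions of $L^\circ$.

3) Fix $j$ with $2\le j\le r$. Let $\zeta$ be the $j$-th coordinate vector minus the first one, and put
$u_n=\ga_n^t\zeta$. By (27), $\tilde M^\bullet\zeta=0$. Hence (28) shows that
$$
   k^2\zeta^tM^\bullet\zeta=\sum_n\frac{k^2u_n^2}{\la^\circ_n+k^2}
$$
is bounded as $k\to+\iy$. Therefore $\{u_n\}\in l_2$, and $u:=\sum u_ny_n^\circ\in L_2(T^\circ)$. For $i>r$,
the value of $(L^\circ-\la)^{-1}u$ at $b_i$ is
$$
   \sum_n\frac{\ga_{ni}u_n}{\la^\circ_n-\la}=M^\bullet_{ij}-M^\bullet_{i1}\in k^{-1}e^{-kd(b_i,v)}\cB.
$$
By Lemma~9, $u=0$. Thus the first $r$ coordinates of each $\ga_n$ are equal, that is,
$M^\bullet=EM^\circ E^t$.

4) Let $i,j\le r$, $i\ne j$. Subtracting the $(i,j)$ entry of (28) from the $(j,j)$ entry, we now find
$\ee_j\in\cH$. Hence $\Omega=0$. It follows that $\check L$ is the restriction of $\tilde L$, and that
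$k^2(M^\circ-\tilde M^\circ)\in\cH$. By (15), all boundary coefficients of $L^\circ$ equal those of the model.
In particular, the one at $v$ equals $\om_v$.

Attach the edges $e_1,\ldots,e_r$, with the coefficients (20), to $L^\circ$. We obtain a problem
$L\in A(\om)$. Let $M^1$ be its Weyl matrix. By (26) and (27), the column spaces of
$$
   \Theta\begin{bmatrix}kM\\ I\end{bmatrix}\quad\mbox{and}\quad\Theta\begin{bmatrix}kM^1\\ I\end{bmatrix}
$$
both coincide with the column space of $\left[\begin{smallmatrix}kEM^\circ E^t\\ I\end{smallmatrix}\right]$.
Since $\Theta$ is invertible, $M=M^1$.

If $\Delta$ were not exact, then $\Delta/(\la-\mu)$ would also satisfy (d) for some $\mu$. By Lemma~8 and the
induction hypothesis, $\Delta^\bullet$ and $\Delta^\bullet/(\la-\mu)$ would both be exact denominators of
$M^\circ$, which is impossible. \B

\medskip

{\it 4.2.} It remains to pass from sequences to matrix functions. Here $\tilde L$ is again the model fixed in
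Section~1, and $\tilde\Delta$ is its function from Lemma~4.

\medskip

{\bf Lemma 10.} {\it Let real data $\{\la_n,\be_n\}$ satisfy (5) and (6), and define $M$ by (4). Then
$k^2(M-\tilde M)\in D+\cH$ for a constant real symmetric matrix $D$. Moreover,
$$
   \Delta(\la):=\tilde\Delta(\la)\prod_{n=1}^\iy\frac{\la_n-\la}{\tilde\la_n-\la}  \eqno(31)
$$
is entire of order at most $1/2$, and $\Delta/\tilde\Delta\in\cB$.}

\medskip

{\bf Proof.} Recall that the $\al_n$ are bounded. Consider the sums $\mu_{\nu s}$ from (16) for large $\nu$
and all $s\ge0$. The monic polynomial $\prod_{n\in J_\nu}(z-\tilde\rho_n+\nu)$ has degree at most $p$, and its
zeros lie in $[0,3/2]$. So the remainder of $z^s$ modulo this polynomial has coefficients bounded by $C^s$.
Hence (5) and (6) imply
$$
   \|\mu_{\nu s}\|\le C^{s+1}\kappa_\nu/\nu,\qquad s\ge0,
$$
with one sequence $\{\kappa_\nu\}\in l_2$. Put
$$
   G(t):=\sum_{\nu\ge0}\sum_{n\in J_\nu}(\al_n\cos\rho_nt-\tilde\al_n\cos\tilde\rho_nt).
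$$
Apart from finitely many smooth terms, this series equals
$$
   \re\sum_{s=0}^\iy\frac{(it)^s}{s!}\sum_{\nu\ge\nu_0}\mu_{\nu s}e^{i\nu t}.
$$
The inner sums are $2\pi$-periodic, converge absolutely, and have norms at most $C^{s+1}$ in
$W_2^1(0,2\pi)$. Therefore $e^{-ct}G\in W_2^1(0,\iy)$ for large $c$. The Laplace transform of $G$, taken term
by term, is $k(M-\tilde M)$. Integration by parts gives $k^2(M-\tilde M)\in G(0)+\cH$.

The product in (31) is a quotient of two entire functions of order $1/2$, and its poles are cancelled by the
zeros of $\tilde\Delta$. So $\Delta$ is entire of order at most $1/2$. Since $\la_n-\tilde\la_n=O(1)$, estimate
(10) shows that the product lies in $\cB$. \B

\medskip

{\bf Proof of Theorem 1 (sufficiency).} Let conditions~1 and~2 hold, and define $M$ by (4). Then (a) holds.
Condition~2 gives $M_{ij}\in ke^{-kd_{ij}}\cH$ for $i\ne j$. In view of (11) for the model, the matrix $D$ from
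Lemma~10 is diagonal, so (b) holds. Lemma~3(i) then gives (17), which implies (c).

The function (31) vanishes at each point $\mu$ at least as many times as $\mu$ occurs in $\{\la_n\}$. This
number is at least the rank of $\sum_{\la_n=\mu}\al_n$, so (d) holds. By Theorem~2, $M$ is the Weyl matrix of a
problem $L\in A(\om)$, and $\Delta$ is exact. Exactness implies that the vectors $\be_n$ with equal $\la_n$ are
linearly independent. Now compare the residues of $M$ with those given by Lemma~1. We see that the $\la_n$ are
the eigenvalues of $L$ with the correct multiplicities. After an orthogonal change of basis in each
eigenspace, the $\be_n$ are the boundary values of the eigenfunctions. \B\\

{\bf 5. Dirichlet boundary conditions.}\\

Let $L\in A(\om)$ have $h_1=\ldots=h_m=0$, and choose the model with the same property. Denote by $L_D$ the
problem in which conditions (2) at the boundary vertices are replaced with $y(b_j)=0$. Let $A_D(\om)$ be the
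class of such problems. For the equilateral star, this is the operator of [12]. A constant added to the
potentials only shifts the spectra, so we take the eigenvalues of $L_D$ and $\tilde L_D$ to be positive.

In this section $\la_n$ and $y_n$ refer to $L_D$, and the spectral data are $\la_n$ and
$\be_n:=\rho_n^{-1}[y_n'(b_j)]_{j=\overline{1,m}}$. The proof of Lemma~1 gives (3) and the linear independence,
and the $\be_n$ are bounded by (8). The groups $J_\nu$ are formed from the eigenvalues of $\tilde L_D$.

\medskip

{\bf Theorem 3.} {\it Numbers $0<\la_1\le\la_2\le\ldots$ and vectors $\be_n\in\mathbb R^m$ are spectral data of a
problem from $A_D(\om)$ if and only if they satisfy (5) and (6), and for all $i\ne j$ the function $W_{ij}(t)$
is a constant multiple of $t^2$ on $[0,d_{ij}]$.}

\medskip

{\bf Proof.} Denote the series in (4), formed from the Dirichlet data, by $V(\la)$. The Laplace transform of
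$W$ is $V/k$.

1) \textit{Necessity.} Let $M$ be the Weyl matrix of $L$, and put $N=-M^{-1}$. Since $kM\to I$ as
$\re k\to\iy$, Lemma~3(iii) gives $N/k\in\cA(d)$. The solutions $X_j=-\sum_i\Phi_iN_{ij}$ satisfy
$X_j(b_i)=\de_{ij}$ and $X_j'(b_i)=N_{ij}$. Green's formula and Parseval's identity yield
$$
   \int_TX_jy_n\,dx=\frac{\rho_n\be_{nj}}{\la_n-\la},\qquad N=N(0)-k^2V,\qquad
   N_{ij}-\tilde N_{ij}=-\int_T\hat q\,X_i\tilde X_j\,dx.
$$
The second relation shows that $W_{ij}(t)=N_{ij}(0)t^2/2$ on $[0,d_{ij}]$. Step~1 in the proof of Lemma~2
gives (5), now with $\hat h_j=0$. The first relation shows that $\|X_j\|$ and $\|\tilde X_j\|$ are bounded on
the contours $\Gamma_\nu$. By Lemma~5, $k^2(V-\tilde V)$ is a constant matrix plus $O(\varkappa)$ there.
Formula (16) with $V-\tilde V$ gives (6).

2) \textit{Sufficiency.} The determinant $\tilde\Delta$ of $\tilde L_D$, constructed as in Lemma~4, lies in
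$k^{1-m}e^{k|T|}\cB$, because $m$ of the rows (2) have become constant rows. The proof of Lemma~10 applies to
$V$ without change. It gives $k^2(V-\tilde V)\in D+\cH$ and a function $\Delta\in k^{1-m}e^{k|T|}\cB$ of the
form (31). Define
$$
   N:=\tilde N(0)+D-k^2V.
$$
This is a real symmetric Herglotz function with the denominator $\Delta$, and $N-\tilde N\in\cH$. For
$i\ne j$, the condition on $W_{ij}$ shows that $N_{ij}$ is a constant plus an element of
$k^3e^{-kd_{ij}}\cH$. The constant is zero, since $N_{ij}\to0$ as $k\to+\iy$. By Lemma~3(i),
$N_{ij}-\tilde N_{ij}\in e^{-kd_{ij}}\cH$. Hence $N/k\in\cA(d)$, and $N/k\to-I$ as $\re k\to\iy$.

We claim that $M:=-N^{-1}$ is admissible. Property (c) follows from Lemma~3(iii). Property (a) holds because
$M$ is a real symmetric meromorphic Herglotz function that is regular and vanishing as $\la\to-\iy$. Next,
$k^2(M-\tilde M)=kM(N-\tilde N)k\tilde M\in\cH$, which is (b) with the zero constant matrix. Finally,
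$\Delta\det N\in ke^{k|T|}\cB$ is a denominator of $M$, since
$$
   \Delta\det N\,\det(I-\Pi+\Pi M)=\Delta\det\bigl((I-\Pi)N-\Pi\bigr)
$$
is entire for every coordinate projection $\Pi$.

By Theorem~2 and (15), $M$ is the Weyl matrix of a problem $L\in A(\om)$ with all $h_j=0$. Thus $N$ is the matrix
from step~1 for $L_D$. The denominator $\Delta$ of $N$ is exact. Otherwise $\Delta\det N/(\la-\mu)$ would be a
second denominator of $M$ satisfying (d), contrary to Theorem~2. A comparison of the residues, as at the end of
Section~4, completes the proof. \B

\begin{center}
{\bf REFERENCES}
\end{center}
\begin{enumerate}
\item[{[1]}] Marchenko V.A. Sturm-Liouville Operators and Applications, Birkh\"auser, Basel, 1986.
\item[{[2]}] Freiling G., Yurko V.A. Inverse Sturm-Liouville Problems and their Applications,
     NOVA Science Publishers, New York, 2001.
\item[{[3]}] P\"oschel J., Trubowitz E. Inverse Spectral Theory, Academic Press, Boston, 1987.
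\item[{[4]}] Belishev M.I. Boundary spectral inverse problem on a class of graphs (trees) by the BC method,
     Inverse Problems, 20 (2004), 647-672.
\item[{[5]}] Brown B.M., Weikard R. A Borg-Levinson theorem for trees,
     Proc. R. Soc. A, 461 (2005), 3231-3243.
\item[{[6]}] Yurko V.A. Inverse spectral problems for Sturm-Liouville operators on graphs,
     Inverse Problems, 21 (2005), 1075-1086.
\item[{[7]}] Avdonin S., Kurasov P. Inverse problems for quantum trees,
     Inverse Probl. Imaging, 2 (2008), 1-21.
\item[{[8]}] Bondarenko N.P. Stability of the inverse Sturm-Liouville problem on a quantum tree,
     arXiv:2510.01920.
\item[{[9]}] Chitorkin E.E., Bondarenko N.P. Uniform stability of the inverse Sturm-Liouville problem on a
     star-shaped graph, arXiv:2601.10652.
\item[{[10]}] Kuznetsova M. Uniform stability of recovering the Sturm-Liouville operator on a star-graph,
     arXiv:2606.09405.
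\item[{[11]}] Pivovarchik V. Inverse problem for the Sturm-Liouville equation on a star-shaped graph,
     Math. Nachr. 280 (2007), 1595-1619.
\item[{[12]}] Bondarenko N.P. Spectral data characterization for the Sturm-Liouville operator on the
     star-shaped graph, Anal. Math. Phys. 10 (2020); arXiv:2009.02522.
\item[{[13]}] Bondarenko N.P. Inverse problem solution and spectral data characterization for the matrix
     Sturm-Liouville operator with singular potential, Anal. Math. Phys. 11 (2021); arXiv:2007.07299.
\item[{[14]}] Bondarenko N. Spectral analysis for the matrix Sturm-Liouville operator on a finite interval,
     Tamkang J. Math. 42 (2011), 305-327; arXiv:1008.4339.
\item[{[15]}] Chelkak D., Korotyaev E. Weyl-Titchmarsh functions of vector-valued Sturm-Liouville operators
     on the unit interval, J. Funct. Anal. 257 (2009), 1546-1588.
\item[{[16]}] Simon B. A new approach to inverse spectral theory, I. Fundamental formalism,
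     Ann. of Math. 150 (1999), 1029-1057.
\item[{[17]}] Kato T. Perturbation Theory for Linear Operators, 2nd ed., Springer, Berlin, 1976.
\end{enumerate}

\end{document}
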